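\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Gauge connection formulations for general relativity without square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an action principle for complex general relativity, valid for every value of the cosmological constant $\Lambda$, whose Lagrangian is a rational function of the curvature of an $SO(3,\mathbb{C})$ connection and of a single 4-form. It involves no square root and no choice of branch, all its nondegenerate solutions are Einstein metrics, and at $\Lambda=0$ it is the Capovilla--Dell--Jacobson action. It covers the Petrov types I, II, and D. A second action with the same field content is single valued and meromorphic. It covers locally every Einstein metric that an action of this kind can cover, including (anti-)de Sitter space. Both are verified through a necessary and sufficient condition for the auxiliary field equations to imply the algebraic equations of Plebanski. For $\Lambda\neq0$ we prove that a polynomial formulation with one auxiliary scalar density does not exist, and we construct one with two. The three actions lead to the Ashtekar constraints.
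\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) can be written as a theory of an $SO(3,\mathbb{C})$ connection in which the metric is built from the curvature. Starting from the formulation of Plebanski~\cite{plebanski}, Capovilla, Dell, and Jacobson (CDJ) found an action for $\Lambda=0$ that is polynomial in the connection and one scalar density~\cite{CDJ1}. The known extensions to $\Lambda\neq0$ with these variables are multivalued. The corrected action of Ref.~\cite{CDJ2} contains the square root of a matrix. The action of Peld\'an~\cite{Peldan} and of Capovilla and Jacobson~\cite{CJ} contains the square root of a cubic polynomial, and these authors disagree on whether both signs must be kept. Krasnov's pure connection action~\cite{Krasnov} has four branches and requires $\Lambda\neq0$. Gonz\'alez and Montesinos~\cite{GM} obtained an infinite class of actions for a connection and a 4-form, with or without $\Lambda$, each of which depends on a matrix square root with generically eight values. Square roots also appear in later derivations and variants~\cite{CGM,HK,Krasnov2,Mitsou}; see Refs.~\cite{review,Shaw} for reviews. They can be avoided by keeping many more fields, such as an auxiliary symmetric matrix~\cite{CJ} or a triple of 2-forms~\cite{GCM}.

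Here we show that the square root can be removed with no additional field. We first characterize the Lagrangians that reproduce Plebanski's equations, allowing a dependence on all three curvature invariants, as proposed in Ref.~\cite{GM}. Our main result is a \emph{rational} Lagrangian of this kind, for a connection and one 4-form, which is defined for every $\Lambda$ and equals the CDJ Lagrangian at $\Lambda=0$. It solves a first order differential equation, and another solution of an equation of the same type gives a single-valued action with the largest possible domain. To our knowledge, these are the first single-valued actions for $\Lambda\neq0$ in these variables. We then prove that ``rational'' cannot be improved to ``polynomial'': for $\Lambda\neq0$, the least number of auxiliary scalar densities in a polynomial formulation is two. Finally, we recover the pure connection action and perform the canonical analysis.

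\section{The class of formulations for general relativity}\label{class}

Our variables are an $SO(3,\mathbb{C})$ connection $A^i$, with curvature $F^i=dA^i+\frac12\varepsilon^i{}_{jk}A^j\wedge A^k$, and finitely many complex scalar densities, collectively called $\varphi$, which enter without derivatives. A 4-form $\rho=\mu\,d^4x$ counts as one such density. Internal indices are moved with $\delta_{ij}$, and $I$ is the identity matrix. We define the symmetric matrix $M$ by $F^i\wedge F^j=M^{ij}d^4x$ and use the invariants
\begin{equation}
t_1=\Tr M,\qquad t_2=2\,\Tr M^2-(\Tr M)^2,\qquad t_3=\det M,
\end{equation}
of density weights $1$, $2$, and $3$. As in Refs.~\cite{CDJ1,CJ,GM}, we assume throughout that $t_3\neq0$.

Plebanski's equations are
\begin{equation}
D\Sigma^i=0,\qquad \Sigma^i\wedge\Sigma^j=v\,\delta^{ij}d^4x,\qquad F^i=X^i{}_j\Sigma^j,\qquad \Tr X=\Lambda, \label{pleb}
\end{equation}
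with $v\neq0$ and $X$ symmetric. They state that the 2-forms $\Sigma^i$ define a complex Einstein metric with cosmological constant $\Lambda$, and that $A^i$ is the self-dual part of its spin connection~\cite{plebanski,CDJM}. The matrix $\Psi=X-\Lambda I/3$ is the self-dual Weyl tensor. Equations (\ref{pleb}) imply $M=vX^2$. Lorentzian metrics are selected afterwards by the usual reality conditions on $\Sigma^i$.

Consider the action
\begin{equation}
S[A^i,\varphi]=\int L(t_1,t_2,t_3,\varphi)\,d^4x, \label{action}
\end{equation}
where $L$ has weight one and is holomorphic on its domain. Let
\begin{equation}
Y\equiv\frac{\partial L}{\partial M}=\frac{\partial L}{\partial t_1}I+\frac{\partial L}{\partial t_2}(4M-2t_1I)+\frac{\partial L}{\partial t_3}t_3M^{-1}. \label{Y}
\end{equation}
By the Cayley--Hamilton theorem, $Y$ is a polynomial in $M$ with scalar coefficients. The equations of motion are
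\begin{equation}
\delta\varphi:\ \ \frac{\partial L}{\partial\varphi}=0,\qquad\qquad
\delta A^i:\ \ D\Sigma^i=0,\quad \Sigma^i\equiv Y^i{}_jF^j. \label{eom}
\end{equation}
We call a solution $(M,\varphi)$ of the first equation a \emph{stationary point}. Since $L$ has weight one, Euler's identity gives at every stationary point
\begin{equation}
L=\Tr(MY). \label{euler}
\end{equation}
A stationary point is \emph{trivial} if $Y=0$. Such points have $\Sigma^i=0$ and carry no metric; they already occur in the CDJ theory.

We ask two things of $L$. First, $L$ is \emph{exact} if at every nontrivial stationary point $Y$ is invertible and $X\equiv Y^{-1}$ satisfies
\begin{equation}
M=vX^2\ \ \text{for some } v\neq0,\qquad \Tr X=\Lambda. \label{exact}
\end{equation}
Because $\Sigma^i\wedge\Sigma^j=(YMY)^{ij}d^4x$, every solution of (\ref{eom}) then satisfies (\ref{pleb}) wherever $\Sigma\neq0$. Second, $L$ \emph{reaches} an invertible symmetric matrix $X$ of trace $\Lambda$ if it has a stationary point with $M=vX^2$ and $Y=X^{-1}$. For $\Lambda\neq0$ we also require the Hessian $\partial^2L/\partial\varphi^2$ to be nonsingular there. The value of $v$ is immaterial, by homogeneity. Our class of formulations consists of the exact Lagrangians that reach some $X$.

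There is a limit to what can be reached. If $Y=X^{-1}$ is a polynomial in $M=vX^2$, then no two eigenvalues $x_i$ of $X$ can be opposite. Since $x_1+x_2=\Lambda-x_3$, and so on, this means that
\begin{equation}
\det X\,\det(\Lambda I-X)\neq0. \label{admissible}
\end{equation}
We call such $X$ \emph{admissible}. The restriction applies to every action of the form (\ref{action}), and hence to every holomorphic branch of the actions of Refs.~\cite{Peldan,CJ,Krasnov,GM}.

At $\Lambda=0$ all our examples become the CDJ Lagrangian $L=\eta t_2$, with $\eta$ of weight $-1$. Let us recall why it is exact and reaches every admissible $X$~\cite{CDJ1,CJ}. Here $Y=2\eta(2M-t_1I)$, and the Cayley--Hamilton theorem reads $M(2M-t_1I)^2=t_2M+4t_3I$. At a stationary point $t_2=0$, so $YMY=16\eta^2t_3I$, and for $\eta\neq0$ Eq.~(\ref{euler}) gives $\Tr X=0$. Conversely, if $M=vX^2$ with $\Tr X=0$, then $2M-t_1I=2v(\det X)X^{-1}$ and $t_2=0$, so one takes $\eta=1/(4v\det X)$. In the proofs below we may therefore assume $\Lambda\neq0$.

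The central object is the quartic polynomial
\begin{equation}
P(z)=u(z)^2-64t_3z,\qquad u(z)=z^2-2t_1z+t_2. \label{P}
\end{equation}
That the trace of $M^{1/2}$ obeys a quartic equation was noted in Ref.~\cite{CJ}. Put $\Phi(t,\varphi)=P(\Lambda L)$. We claim that \emph{$L$ is exact if and only if, at each nontrivial stationary point,}
\begin{enumerate}[(i)]
\item \emph{$\Lambda L$ is a simple root of $P$;}
\item \emph{$\partial\Phi/\partial M=0$.}
\end{enumerate}

To prove this, we need the roots of $P$ and their gradients. Let $r_1^2,r_2^2,r_3^2$ be the eigenvalues of $M$. The four numbers $\pm r_1\pm r_2\pm r_3$ with an even number of minus signs are the roots of $s^4-2t_1s^2-8r_1r_2r_3s+t_2$. The product of this polynomial and its image under $s\to-s$ is $P(s^2)$. Hence the roots of $P$ are $(r_1\pm r_2\pm r_3)^2$. When (\ref{exact}) holds they are $z_0=v\Lambda^2$ and $z_i=v(\Lambda-2x_i)^2$, and
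\begin{equation}
z_0-z_i=4vx_i(\Lambda-x_i),\qquad z_i-z_j=4vx_k(x_j-x_i),\qquad \{i,j,k\}=\{1,2,3\}. \label{differences}
\end{equation}
In particular, $z_0$ is simple exactly when $X$ is admissible.

A simple root extends to a holomorphic function $z(t)$, and its gradient $\nabla z\equiv\partial z/\partial M$ is a polynomial in $M$. Suppose that $M=R^2$ and $z=(\Tr R)^2$ with $R$ symmetric. The same relations hold for all nearby symmetric $R$. Differentiating them gives $R\,\nabla z+\nabla z\,R=2(\Tr R)I$. As $\nabla z$ commutes with $R$,
\begin{equation}
\nabla z=(\Tr R)R^{-1};\qquad\text{in particular,}\quad \nabla z_0=\Lambda X^{-1}\ \ \text{for admissible } X. \label{gradient}
\end{equation}
If $M$ has distinct eigenvalues, every root of $P$ arises from such an $R$. These matrices are dense, so by continuity every simple root satisfies
\begin{equation}
\nabla z\,M\,\nabla z=zI. \label{simplicity}
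\end{equation}
We also record that
\begin{equation}
\left(\frac{\partial P}{\partial t_1},\frac{\partial P}{\partial t_2},\frac{\partial P}{\partial t_3}\right)=(-4zu,\,2u,\,-64z),\qquad P'(z)=4u\,(z-t_1)-64t_3. \label{partials}
\end{equation}

Now assume (i) and write $z=\Lambda L$. Then $\partial\Phi/\partial M=P'(z)(\Lambda Y-\nabla z)$, so (ii) is equivalent to $\Lambda Y=\nabla z$. Assume (ii) as well. If $z=0$, then $u=0$ and (\ref{partials}) gives $\nabla z=0$, so the point would be trivial. Thus $z\neq0$, and (\ref{simplicity}) gives $YMY=vI$ with $v=z/\Lambda^2\neq0$. Hence $Y$ is invertible and $M=vX^2$. Equation (\ref{euler}) becomes $v\Lambda=v\,\Tr X$, which completes (\ref{exact}). Conversely, (\ref{exact}) and (\ref{euler}) give $\Lambda L=z_0$. This root is simple by (\ref{admissible}), and (\ref{gradient}) gives (ii). The claim is proved.

In practice we use the following test, which implies both conditions:
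\begin{equation}
\Phi=0\quad\text{and}\quad\frac{\partial\Phi}{\partial t_k}=0\quad(k=1,2,3)\quad\text{at each nontrivial stationary point.} \label{test}
\end{equation}
Only the simplicity of the root needs an argument. If $P'(\Lambda L)=0$, then (\ref{test}) forces $\partial P/\partial t_k=0$. By (\ref{partials}) this gives $z=u=0$ and $P'=-64t_3\neq0$, a contradiction.

Two consequences will be used below. First, an exact $L$ reaches an admissible $X$ as soon as it has, at $M=vX^2$, a stationary point with nonsingular Hessian and $\Lambda L=z_0$. Indeed, this point is nontrivial by (\ref{euler}), and $\Lambda Y=\nabla z_0=\Lambda X^{-1}$. Second, take a solution of (\ref{pleb}) whose matrix $X$ at some spacetime point is reached by an exact $L$. The implicit function theorem extends the stationary point to a holomorphic function $\varphi(t)$. By continuity $\Lambda L=z_0$, and hence $Y=X^{-1}$, near that spacetime point. Therefore \emph{the given Einstein metric arises locally from a solution of (\ref{eom})}.

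\section{Example: a rational function}\label{rational}

Let the only auxiliary field be a 4-form $\rho=\mu\,d^4x$, and define the polynomials
\begin{equation}
\begin{aligned}
V&=\mu-\Lambda t_1,\qquad U=\mu^2-2\Lambda t_1\mu+\Lambda^2t_2,\qquad K=64\Lambda^3t_3,\\
G&=\mu(U+2V^2)-UV+K/8,\\
J&=U^3-8\mu U^2V+4UVG+K(4\mu^2V-G),\\
N&=2U^3G-3\mu U^4+K(3\mu^2U^2-G^2-K\mu^3).
\end{aligned}\label{polys}
\end{equation}
The polynomials $J$ and $N$ have weights 6 and 9, and they are monic in $\mu$ of those degrees. On the domain $N\neq0$ we set
\begin{equation}
S_{\rm rat}[A^i,\rho]=\int L_{\rm rat}\,d^4x,\qquad
L_{\rm rat}=\frac{\mu N-(U^2-K\mu)J}{\Lambda^2N}. \label{Lrat}
\end{equation}
For $\Lambda\neq0$ this domain allows $\rho$ to vanish. Our main result is the following.

\emph{The Lagrangian (\ref{Lrat}) is regular at $\Lambda=0$, where it equals the CDJ Lagrangian $3t_2/\mu$. It is exact for every $\Lambda$. It reaches precisely the admissible matrices $X$ whose eigenvalues are not all equal, that is, those for which $\Psi$ has Petrov type I, II, or D.}

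We start with the limit. Setting $K=0$ in (\ref{polys}) gives
\begin{equation}
\left[\mu N-U^2J\right]_{K=0}=U^3(4V^2-U)(\mu^2-2\mu V+U)=\Lambda^2t_2\,U^3(4V^2-U).
\end{equation}
All other terms in the numerator of (\ref{Lrat}) contain $K=64\Lambda^3t_3$. The factor $\Lambda^2$ therefore cancels. At $\Lambda=0$ we have $V=\mu$, $U=\mu^2$, and $N=\mu^9$, so $L_{\rm rat}=3t_2/\mu$. Moreover, the numerator has weight 10 and each of its terms contains $t_2$ or $t_3$. Its degree in $\mu$ is thus at most 8, and $L_{\rm rat}\to0$ as $\mu\to\infty$.

To prove exactness, fix $t$ and $\Lambda\neq0$, and write
\begin{equation}
p(w)=\Lambda^4P(w/\Lambda)=(w^2-2\Lambda t_1w+\Lambda^2t_2)^2-Kw,\qquad T(\mu)=\Lambda^2L_{\rm rat}.
\end{equation}
We will show that
\begin{equation}
p(\mu)\,T'(\mu)^2=9\,p(T(\mu)). \label{lattes}
\end{equation}
With $h=w-\mu$ we have $p(w)=(U+2Vh+h^2)^2-K(\mu+h)=p_0+p_1h+p_2h^2+p_3h^3+h^4$, where
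\begin{equation}
p_0=U^2-K\mu,\qquad p_1=4UV-K,\qquad p_2=4V^2+2U,\qquad p_3=4V.
\end{equation}
Thus $T=\mu-p_0J/N$. Expanding the definitions (\ref{polys}), one finds
\begin{equation}
H\equiv4p_0p_2-p_1^2=8(U^3-KG),\qquad 8p_0^2p_3-p_1H=8KJ,\qquad 64p_0^3-H^2=64KN. \label{HJN}
\end{equation}
Near a value of $\mu$ with $p_0\neq0$, choose a branch $y(\mu)$ of $\sqrt{p(\mu)}$. Its Taylor polynomial of second order is
\begin{equation}
Q(w)=y+y'h+\tfrac12y''h^2=y\left(1+\frac{p_1}{2p_0}h+\frac{H}{8p_0^2}h^2\right).
\end{equation}
By (\ref{HJN}),
\begin{equation}
p(w)-Q(w)^2=\frac{K}{p_0^3}\,h^3\,(p_0J+Nh). \label{fermat}
\end{equation}
For $N\neq0$ the right-hand side is $\omega h^3(w-T)$, with $\omega=KN/p_0^3$. Differentiate (\ref{fermat}) with respect to $\mu$ at fixed $w$, use $\partial Q/\partial\mu=\frac12y'''h^2$, and divide by $-h^2$:
\begin{equation}
y'''Q(w)=3\omega(w-T)+\omega T'h-\omega'h\,(w-T).
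\end{equation}
At $w=\mu$ and at $w=T$ this reads
\begin{equation}
y'''y=3\omega(\mu-T),\qquad y'''Q(T)=-\omega(\mu-T)\,T'.
\end{equation}
For generic $\mu$ the factor $\omega(\mu-T)=KJ/p_0^2$ is not zero, and the ratio of these equations gives $yT'=-3Q(T)$. Since $Q(T)^2=p(T)$ by (\ref{fermat}), squaring proves (\ref{lattes}) as an identity of rational functions. In the original notation it is
\begin{equation}
P(\Lambda L_{\rm rat})=\frac{U^2-K\mu}{9}\left(\frac{\partial L_{\rm rat}}{\partial\mu}\right)^2. \label{key}
\end{equation}
The right-hand side and its first derivatives vanish at every stationary point. Hence (\ref{test}) holds and $L_{\rm rat}$ is exact.

It remains to find which $X$ are reached. Let $X$ be admissible and $M=vX^2$, so that $w_0=\Lambda z_0\neq0$ is a simple root of $p$. If $\mu$ is any simple root of $p$, then (\ref{HJN}) gives $64KN=-p_1^4\neq0$, and so $T(\mu)=\mu$. Regard $T$ as a map of the Riemann sphere, after canceling common factors. It is not constant, because $T(w_0)=w_0$ and $T(\infty)=0$. Suppose that $T$ maps a finite point $\mu_*$ to a simple root of $p$ with multiplicity $m$, and that $p$ vanishes to order $k\geq0$ at $\mu_*$. Comparing orders in (\ref{lattes}) gives $k+2(m-1)=m$, that is,
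\begin{equation}
k+m=2. \label{orders}
\end{equation}
At a simple root of $p$ we therefore have $T'\neq0$, and the derivative of (\ref{lattes}) gives $T'=9$.

If the eigenvalues of $X$ are not all equal, (\ref{differences}) shows that $p$ has a second simple root. The derivatives of a M\"obius map at two fixed points have product 1, so $T$ must have degree at least 2. Hence $w_0$ has a preimage $\mu_*\neq w_0$. It is finite because $T(\infty)=0$, and it is not a simple root of $p$ because those are fixed. By (\ref{orders}), $p(\mu_*)\neq0$ and $m=2$. Also $N(\mu_*)\neq0$. Otherwise the finiteness of $T(\mu_*)$ would force $J(\mu_*)=0$, and (\ref{fermat}) would make $p$ a perfect square, although it has a simple root. Thus $\mu_*$ is a stationary point with nonzero Hessian and $\Lambda L_{\rm rat}=z_0$, and $X$ is reached.

If the eigenvalues are all equal, then $p=(w-w_0)(w-w_1)^3$. In the coordinate $\chi(w)=(w-w_0)/(w-w_1)$ one has $dw^2/p\propto d\chi^2/\chi$. Equation (\ref{lattes}) and $T(w_0)=w_0$ then give $\chi(T)=9\chi(\mu)$. So $T$ is a M\"obius map and there is no stationary point. This completes the proof.

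As an illustration, take $\Lambda=1$, $X={\rm diag}(2,2,-1)/3$, and $v=9$, so that $t=(9,-15,16)$. At $\mu=17$ one has $V=8$, $U=-32$, $K=2^{10}$, $G=2016$, $J=2^{22}$, $N=-2^{33}$, and $U^2-K\mu=-2^{14}$. Then $L_{\rm rat}=17-8=v\Lambda$, and the point is stationary by (\ref{key}).

The algebra behind (\ref{Lrat}) is classical. The passage from $\mu$ to $T$ in (\ref{fermat}) is the method of Fermat and Euler for making a quartic a square~\cite{Weil}, and $T$ is the Latt\`es map induced by tripling on the curve $y^2=p(w)$~\cite{Milnor}. It suits gravity for two reasons. All its critical values are roots of $p$, and for the particular quartic (\ref{P}) it vanishes at infinity with the CDJ invariant as leading coefficient.

\section{A method to obtain $L$}\label{method}

The argument following (\ref{key}) applies to any weight-one solution of
\begin{equation}
P(\Lambda L)=q(t,\varphi)\left(\frac{\partial L}{\partial\varphi}\right)^2 \label{ode}
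\end{equation}
with one auxiliary field and $q$ holomorphic. Every such solution is exact. For instance, in our normalization the Lagrangian of Refs.~\cite{Peldan,CJ} is
\begin{equation}
L=\frac{1+\Lambda\eta t_1\pm\sqrt{\det(I+2\Lambda\eta M)}}{\Lambda^2\eta},
\end{equation}
and it solves (\ref{ode}) with $q=4\det(I+2\Lambda\eta M)$. Its branch points are the zeros of $q$, which suggests the choice $q=1$.

Accordingly, let $Z(s;t)$ be the solution of
\begin{equation}
Z''=\tfrac12P'(Z),\qquad Z(0)=0,\qquad Z'(0)=t_2, \label{Z}
\end{equation}
where primes on $Z$ denote derivatives with respect to $s$. Since $P(0)=t_2^2$, it satisfies $Z'^2=P(Z)$. For generic $t$ it is an elliptic function~\cite{WW}. With $\eta=1/\mu$, define
\begin{equation}
L_{\rm ell}=\frac{Z(\Lambda\eta;t)}{\Lambda}=\eta t_2-\Lambda\eta^2(t_1t_2+16t_3)+O(\Lambda^2). \label{Lell}
\end{equation}
It has weight one, because (\ref{Z}) is invariant under $(Z,s,t_k)\to(\lambda Z,s/\lambda,\lambda^kt_k)$. We find that \emph{$L_{\rm ell}$ is a single-valued meromorphic function of $(t,\eta,\Lambda)$, is exact for every $\Lambda$, and reaches every admissible $X$.} By (\ref{admissible}), no Lagrangian of the form (\ref{action}) reaches more.

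To see that it is single valued, note that $W=1/Z$ obeys $W''=\frac12\hat P'(W)$ and $W'^2=\hat P(W)$, where $\hat P(W)=W^4P(1/W)$ is again a polynomial. At each $s$, either $Z$ or $W$ has modulus at most 1. Its derivative is then bounded, locally uniformly in $t$. The local existence theorem therefore continues the solution over a disk whose radius does not depend on $s$. By the monodromy theorem, $Z$ is a holomorphic map from $\mathbb{C}\times\mathbb{C}^3$ to the Riemann sphere. Exactness follows from (\ref{ode}) with $q=1$.

Now let $X$ be admissible, and let $\tilde Z$ solve the same second order equation with $\tilde Z(0)=z_0$ and $\tilde Z'(0)=0$. It also satisfies $\tilde Z'^2=P(\tilde Z)$ and is meromorphic on $\mathbb{C}$. It is not constant because $P'(z_0)\neq0$. Nor is $Z$ constant, since $t_2=0$ implies $Z''(0)=-32t_3\neq0$. The images of $Z$ and $\tilde Z$ are thus open and dense, and they share a finite value. At that value the two derivatives agree up to sign. Uniqueness then gives $Z(s)=\tilde Z(\pm(s-s_0))$ for some $s_0$. Hence
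\begin{equation}
Z(s_0)=z_0,\qquad Z'(s_0)=0,\qquad Z''(s_0)\neq0,
\end{equation}
with $s_0\neq0$ because $z_0\neq0$. So $X$ is reached at $\eta=s_0/\Lambda$.

For (anti-)de Sitter space, $M=mI$ and $Z=m^2s(2ms-3)/[(1-ms)(1-2ms)]$. The stationary point is $s_0=3/(4m)$, where $Z=9m$.

\section{Polynomial formulations}\label{polynomial}

One may hope for a Lagrangian that is polynomial, like that of CDJ. This is impossible, even if negative powers of the auxiliary field are allowed and only the simplicity constraint $\Sigma^i\wedge\Sigma^j\propto\delta^{ij}$ is demanded.

\emph{Let $\varphi$ be one nonvanishing scalar density of any weight, and let $L$ be a polynomial of weight one in $t_1,t_2,t_3,\varphi,\varphi^{-1}$. Suppose that $YMY$ is a multiple of $I$ at every stationary point. Then all stationary points with $t$ outside a certain algebraic hypersurface are trivial.}

For $\Lambda\neq0$, a stationary point that reaches some $X$ persists on an open set of values of $t$. So the statement implies that our class contains no such $L$. The CDJ theory escapes because its solutions lie on the hypersurface $t_2=0$.

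The proof uses the classical action of braids on branched coverings~\cite{LZ}. If $L$ does not depend on $\varphi$, then $L=\theta t_1$ and the hypothesis forces $\theta=0$. Otherwise, after replacing $\varphi$ by $1/\varphi$ if necessary, $L$ has a pole at $\varphi=\infty$. For $t$ outside a hypersurface $\mathcal{Z}$, the map $\varphi\mapsto L$ of the Riemann sphere has a fixed degree $n$ and poles of fixed orders. Counting critical points with multiplicity, there are two cases:
\begin{enumerate}[(1)]
\item $L$ is a polynomial in $\varphi$ and has $n-1$ critical points in $\mathbb{C}$;
\item $L$ also has a pole at $\varphi=0$ and has $n$ critical points in $\mathbb{C}\setminus\{0\}$.
\end{enumerate}
We enlarge $\mathcal{Z}$ so that, outside it, the critical points are locally holomorphic in $t$ and the eigenvalues $r_i^2$ of $M$ are distinct and nonzero.

We first find the critical values. Let $\ell(t)$ be the value of $L$ on a branch of critical points with $\varphi\neq0$. Then $Y=\partial\ell/\partial M$, and for diagonal $M$ we get $YMY=\frac14{\rm diag}\big((\partial\ell/\partial r_i)^2\big)$. The three derivatives $\partial\ell/\partial r_i$ therefore agree up to sign. For a suitable choice of the signs of the $r_i$, the value $\ell$ depends only on $r_1+r_2+r_3$, and (\ref{euler}) gives $\ell=\alpha(r_1+r_2+r_3)^2$ with $\alpha$ constant. In case (1) the point $\varphi=0$ may also be critical. Its value is a polynomial of weight one, say $\theta t_1$. In case (2) we put $\theta=0$. By analytic continuation, all finite critical values belong to the set
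\begin{equation}
\{0,\theta t_1\}\cup\{\alpha_jz:\ P(z)=0\}, \label{values}
\end{equation}
with finitely many distinct constants $\alpha_j\neq0$. We add to $\mathcal{Z}$ the values of $t$ at which elements of this set collide. All these conditions are homogeneous, so $\mathcal{Z}$ can be taken invariant under rescalings of $M$.

We must show that no $\alpha_j$ occurs, since then $\ell$ vanishes identically and $Y=0$. Suppose that one occurs, and rescale $L$ to make it equal to 1. Take $M={\rm diag}(1,a^2,b^2)$ with $a$ and $b$ small. By scale invariance, this family is not contained in $\mathcal{Z}$. The roots of $P$ are
\begin{equation}
\zeta_1=(1-a-b)^2,\quad \zeta_2=(1-a+b)^2,\quad \zeta_3=(1+a-b)^2,\quad \zeta_4=(1+a+b)^2.
\end{equation}
They lie in a small disk $\Delta$ centered at 1. The other elements of (\ref{values}) stay close to fixed points outside $\Delta$, except for $t_1=1+a^2+b^2$ when $\theta=1$. Start from generic real $a>b>0$, choosing first $a+b$ small and then $a-b$ sufficiently small. Then
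\begin{equation}
\zeta_1<\zeta_2<1<\zeta_3<t_1<\zeta_4.
\end{equation}

Fix a value $\ell_*$ of large modulus. Join it to the top of $\Delta$ by a fixed path that stays away from (\ref{values}), and continue by a straight segment to each $\zeta_k$. Following this path, circling $\zeta_k$, and returning induces a permutation $\sigma_k$ of the $n$ preimages of $\ell_*$. Complete these loops to a standard system of loops around all finite critical values. The resulting permutations generate a transitive group, because the covering is connected.

A closed path of $t$ outside $\mathcal{Z}$ also induces a permutation $\pi$ of the preimages of $\ell_*$. It deforms a loop with permutation $\sigma$ into a loop with permutation $\pi\sigma\pi^{-1}$. The large circle through $\ell_*$ is not deformed, so $\pi$ commutes with its permutation, which has one cycle for each pole. The poles $\varphi=0,\infty$ are never exchanged. Hence $\pi$ acts on each of these cycles as a power of it, and any two such permutations $\pi$ commute.

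We use two closed paths of $t$. On the first, $a+b$ is fixed and $a-b$ makes a clockwise half turn about 0, so that $a$ and $b$ are exchanged. The point $\zeta_2$ passes above $\zeta_3$ and they trade places, while the other points remain far from this pair. Thus
\begin{equation}
\pi_1\sigma_1\pi_1^{-1}=\sigma_1,\qquad \pi_1\sigma_2\pi_1^{-1}=\sigma_3.
\end{equation}
On the second, $a$ is fixed and $b$ moves to $-b$ along the real axis, passing just below 0 and the finitely many points that belong to $\mathcal{Z}$. The points $\zeta_1,\zeta_2$ stay in the left half of $\Delta$, and $\zeta_3,\zeta_4,t_1$ stay in the right half. The differences $\zeta_2-\zeta_1=4b(1-a)$ and $\zeta_4-\zeta_3=4b(1+a)$ both make a clockwise half turn. Thus
\begin{equation}
\pi_2\sigma_1\pi_2^{-1}=\sigma_2,\qquad \pi_2\sigma_2\pi_2^{-1}\in\langle\sigma_1,\sigma_2\rangle.
\end{equation}
In case (2), where $t_1$ is not a critical value, we also have $\pi_2\sigma_3\pi_2^{-1}=\sigma_4$. The two paths permute the $\zeta_k$ transitively. Since one $\zeta_k$ is a critical value, all four are, and no $\sigma_k$ is the identity. Because $\pi_1$ and $\pi_2$ commute,
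\begin{equation}
\sigma_3=\pi_1\pi_2\sigma_1\pi_2^{-1}\pi_1^{-1}=\pi_2\sigma_1\pi_2^{-1}=\sigma_2.
\end{equation}
So $\sigma_3$ is a redundant generator. In case (2) the generator $\sigma_4=\pi_2\sigma_2\pi_2^{-1}$ is redundant as well.

Finally, the index of a permutation is the least number of transpositions of which it is a product. For our generators it equals the number of critical points over the corresponding value, counted with multiplicity. The indices therefore add up to $n-1$ in case (1) and to $n$ in case (2). After the redundant generators are removed, the sum is at most $n-2$ in both cases. But $n-2$ transpositions cannot generate a transitive group on $n$ objects. This contradiction proves the statement.

Two auxiliary fields are enough. Let $\eta$ and $\xi$ have weight $-1$, and set
\begin{equation}
L_{\rm pol}=\Lambda t_3\xi^2+\eta\,C,\qquad C=t_2-8\Lambda t_3\xi-2\Lambda^2t_1t_3\xi^2+\Lambda^4t_3^2\xi^4. \label{Lpol}
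\end{equation}
\emph{This polynomial Lagrangian is exact for every $\Lambda$ and reaches every admissible $X$.} At $\Lambda=0$ the field $\xi$ drops out and the CDJ Lagrangian remains. For $\Lambda\neq0$, put $z=\Lambda^2t_3\xi^2$. Then $C=u(z)-8\Lambda t_3\xi$, and
\begin{equation}
P(z)=C\,(C+16\Lambda t_3\xi). \label{factor}
\end{equation}
The stationary points satisfy $C=0$ and $2\Lambda t_3\xi+\eta\,\partial_\xi C=0$. If $\xi=0$, then $\partial_\xi C=-8\Lambda t_3\neq0$, so $\eta=0$ and the point is trivial. If $\xi\neq0$, the derivative of (\ref{factor}) with respect to $\xi$ at $C=0$ gives $\Lambda P'(z)=8\,\partial_\xi C$. Hence $\eta P'(z)=-16t_3\xi$ at the stationary point. On the other hand, (\ref{factor}) gives the polynomial identity
\begin{equation}
\Phi=P(z+\Lambda\eta C)=C\left[16\Lambda t_3\xi+\Lambda\eta P'(z)+O(C)\right].
\end{equation}
Both factors vanish at the stationary point, so (\ref{test}) holds.

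Given an admissible $X$, take $\xi=u(z_0)/(8\Lambda t_3)$. Then $z=z_0$, $C=0$, and $\partial_\xi C=\Lambda P'(z_0)/8\neq0$. The remaining equation fixes $\eta$, and the Hessian has determinant $-(\partial_\xi C)^2\neq0$. So $X$ is reached.

\section{Pure connection formulation}

Let $\Lambda\neq0$, and let an exact $L$ reach $X$. Near the corresponding stationary point the auxiliary fields can be eliminated by their own equations. Condition (i) then gives
\begin{equation}
S[A^i]=\frac1\Lambda\int z\,d^4x=\frac1\Lambda\int\big(\Tr M^{1/2}\big)^2d^4x, \label{pure}
\end{equation}
which is Krasnov's action~\cite{Krasnov}. Its four branches are the four roots of $P$. The two paths of Sec.~\ref{polynomial} permute them transitively, so none is a single-valued function of $t$. At least one auxiliary field is therefore needed for a rational or meromorphic formulation.

For generic $M$, each of our three Lagrangians has all four branches among its stationary values. Different branches thus correspond to different solutions of one variational principle. This realizes the requirement of Ref.~\cite{CJ} that no solutions be excluded by a choice of root.

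Several values of the auxiliary field may give the same 2-forms $\Sigma^i$. If the roots of $p$ are distinct and nonzero, Eqs.~(\ref{HJN}) and (\ref{fermat}) show that $N$ and $p_0J$ have no common zero, so $T$ has degree 9. By (\ref{orders}), $L_{\rm rat}$ then has four stationary points for each root. For $L_{\rm ell}$ the stationary points repeat with the periods of $Z$. These redundancies are discrete and do not affect the metric.

\section{Canonical analysis}

For $\Lambda=0$ our actions are the CDJ action, whose equivalence with Ashtekar's Hamiltonian theory is known~\cite{CDJ1,CDJ2}. For $\Lambda\neq0$, take any member of the class and eliminate the auxiliary fields locally, as in the previous section. With spatial indices $a,b,c$, we have
\begin{equation}
M^{ij}=F^{(i}{}_{0a}B^{j)a},\qquad F^i{}_{0a}=\dot A^i_a-D_aA^i_0,\qquad B^{ia}=\epsilon^{abc}F^i{}_{bc}.
\end{equation}
Following Refs.~\cite{DKK,GM}, we work with $\det B\neq0$ and read the constraints from the momenta,
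\begin{equation}
E^a_i=\frac{\partial L}{\partial\dot A^i_a}=Y_{ij}B^{ja}=(X^{-1})_{ij}B^{ja}.
\end{equation}
As the velocities vary, $M$ sweeps an open set of symmetric matrices, and $X$ sweeps an open set of symmetric matrices of trace $\Lambda$. The primary constraints on $(A^i_a,E^a_i)$ therefore say exactly that the matrix $X$ defined by $B=XE$ is symmetric and has trace $\Lambda$:
\begin{align}
\mathcal{V}_b&\equiv E^a_iF^i{}_{ab}=\tfrac12\epsilon_{abc}E^a_iX^{ij}E^c_j\approx0,\\
\mathcal{H}&\equiv\varepsilon^{ijk}\epsilon_{abc}E^a_iE^b_j\Big(B^c_k-\frac{\Lambda}{3}E^c_k\Big)=2\det E\,(\Tr X-\Lambda)\approx0.
\end{align}
By (\ref{euler}), $E^a_iF^i{}_{0a}=\Tr(MY)=L$. The canonical Hamiltonian density is thus $E^a_iD_aA^i_0$, and $A^i_0$ imposes the Gauss constraint
\begin{equation}
\mathcal{G}_i\equiv D_aE^a_i\approx0.
\end{equation}
These are Ashtekar's seven first class constraints~\cite{Ashtekar} with a cosmological constant, and they are the same for all members of the class. With nine configuration variables, they leave two complex degrees of freedom at each point of space.

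\section{Conclusions}

We close with a summary and the limits of the results. (a)~For any $\Lambda$, complex GR has the rational action (\ref{Lrat}). It uses the same fields as the actions of Ref.~\cite{GM}, needs no square root, and reduces to the CDJ action at $\Lambda=0$. (b)~Conditions (i) and (ii) decide whether an action (\ref{action}) with $\Lambda\neq0$ is exact, for any dependence on the three invariants and any number of auxiliary scalar densities. (c)~The meromorphic Lagrangian (\ref{Lell}) reaches every matrix satisfying (\ref{admissible}), and no Lagrangian of this form reaches any other. (d)~For $\Lambda\neq0$, the least number of auxiliary scalar densities in our class is one for a rational Lagrangian and two for a polynomial one, the latter being attained by (\ref{Lpol}). (e)~For $\Lambda\neq0$, all members of the class reduce locally to Krasnov's action and have Ashtekar's constraints.

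The results are classical, the passage from an Einstein metric to the auxiliary fields is local, and the reality conditions are still imposed separately. The rational action misses the Petrov types III, N, and O, as the CDJ action does. An expansion about (anti-)de Sitter space must therefore use (\ref{Lell}) or (\ref{Lpol}). We have not decided whether some other rational Lagrangian with one auxiliary field reaches these types, or whether nine is the least possible degree in that field.

\end{document}
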